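\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1.2in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}\newcommand{\HH}{\mathbb{H}}
\newcommand{\pp}{\mathbb{P}}\newcommand{\s}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cK}{\mathcal{K}}\newcommand{\cP}{\mathcal{P}}
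\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\holim}{holim}
\newcommand{\pair}[2]{\langle #1, #2\rangle}

\title[Periodic manifolds in almost all dimensions]{Extending Adams' theorem to periodic manifolds in almost all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adams' theorem restricts the degree of the generator of a singly generated mod $2$ cohomology ring. Harper and Kennard conjectured the same restriction on the minimum period of a cohomology ring that is periodic over a range of about three periods. We prove their conjecture for closed manifolds in every dimension outside a set of density zero. The proof combines Poincar\'e duality, Adams' theorem on vector fields on spheres, and Lannes' $T$-functor.
\end{abstract}

\maketitle

\section{Introduction}
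\bigskip

The solution of the Hopf invariant one problem determines which singly generated algebras occur as mod $2$ cohomology rings (see \cite{Adams60}, and \cite{Goncalves77} for the last clause):

\begin{theorem}[Adams, 1960]\label{thm:Adams}
If $H^*(X;\Z_2) \cong \Z_2[x]/(x^{q+1})$ with $2 \leq q \leq \infty$, then $x$ has degree $k \in \{1,2,4,8\}$, and $k = 8$ only if $q = 2$.
\end{theorem}

The study of positively curved manifolds leads to a larger class of rings.

\begin{definition}\label{def:periodicity}
Let $X$ be a connected space and let $c \leq \infty$. A non-zero element $x \in H^k(X;\Z_2)$ with $k \geq 1$ \emph{induces periodicity up to degree $c$} if multiplication by $x$ is an isomorphism $H^i(X;\Z_2) \to H^{i+k}(X;\Z_2)$ for $0 \leq i \leq c-k$. The least degree of such an element is the \emph{minimum period}. A closed, connected $n$-manifold has \emph{$k$-periodic} $\Z_2$-cohomology if such an $x$ exists with $c = n$.

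When $k$ is the minimum period, we write $m$ for the largest integer less than $k$ with $H^m(X;\Z_2) \neq 0$.
\end{definition}

\begin{example}
Let $N^m$ be a closed, connected manifold, and let $q \geq 2$. If $m \leq 3$, then $N^m \times \HH\pp^q$ has minimum period four. If $m \leq 7$, then $N^m \times \mathbb{O}\pp^2$ has minimum period eight.
\end{example}

The following is the case $p = 2$ of a conjecture of Harper and Kennard \cite[Conjecture 6.1]{HK}, which refines one in \cite{Kennard13}.

\begin{conjecture}[$\Z_2$ Periodicity Conjecture, Truncated Case]\label{con}
Suppose that $H^*(X;\Z_2)$ is periodic up to degree $c$ with minimum period $k$. If $c \geq 2k+m$, then $k \in \{1,2,4,8\}$, and $k = 8$ only if $c < 24$.
\end{conjecture}

(The last clause reads $c = 16+m$ in \cite{HK}. The two forms agree for closed manifolds.) Kennard \cite{Kennard13} proved that $k$ is a power of two. Harper and Kennard \cite{HK} used secondary operations to settle the case where $c = \infty$ and $H^{k/2}(X;\Z_2) = 0$. The case that occurs in geometry is that of a closed manifold, whose period may be comparable to its dimension. Our main result concerns this case.

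\begin{main}\label{thm:A}
There is a set $\cE$ of natural numbers, of density zero, such that Conjecture \ref{con} holds for all closed manifolds of dimension $c = n \notin \cE$. In particular, if $n \notin \cE$ and $M^n$ has $k$-periodic $\Z_2$-cohomology for some $k \leq n/3$, then $M$ has four-periodic $\Z_2$-cohomology.
\end{main}

Nothing is assumed about the fundamental group or the Betti numbers, and the proof applies to any space with mod $2$ Poincar\'e duality. Theorem \ref{thm:A} is deduced from two restrictions on a counterexample. The first ties the period to the dimension. Let $\rho(k)$ be the Radon--Hurwitz number, so that $\rho(2^{4d+e}) = 8d + 2^e$ for $0 \leq e \leq 3$, and hence $\rho(2^a) \leq 2a+2$.

\begin{main}\label{thm:B}
In the setting of Conjecture \ref{con}, we have $m \geq k - \rho(k)$. If $X$ is a closed manifold of dimension $c = n$, then in addition $m \equiv n \bmod k$, so $k$ divides one of the numbers $n+1, \ldots, n + \rho(k)$.
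\end{main}

For $m = 0$, the first statement says that $k \leq \rho(k)$, which is Adams' bound $k \leq 8$. The second restriction says that each fixed period can occur only over a bounded range.

\begin{main}\label{thm:C}
For each $k \geq 8$, there is a finite number $c(k)$ such that no space has $\Z_2$-cohomology that is periodic up to a degree $c \geq c(k)$ with minimum period $k$.
\end{main}

This includes the case $c = \infty$ of the conjecture. The proof is by compactness and gives no estimate for $c(k)$. By itself, it therefore says nothing about a manifold whose dimension is a bounded multiple of its period. Together with Theorem \ref{thm:B}, it shows that a large exceptional dimension lies at most $2a+2$ below a multiple of $2^a$ for some large $a$, and such numbers are rare.

The proofs do not use secondary operations. For Theorem \ref{thm:B}, we first compare the action of $\Sq^k$ in dual degrees. This shows that a periodic manifold has no cohomology strictly between the residue of $n$ modulo $k$ and the degree $k$. We then realize $x$ as the Euler class of a fibration that is spherical in a range. Twisting this class by the Hopf line bundle turns the gap in cohomology into a fiber homotopy trivialization over a projective space, which is limited by Adams' work on vector fields \cite{Adams62}. For Theorem \ref{thm:C}, we use Lannes' theory to make $B\Z_2$ act on a limit of counterexamples, and we study the quotient.

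Several of these devices are borrowed. Periodicity classes are realized as Euler classes by Adem and Smith \cite{AdemSmith}, and twisted Euler classes are a standard tool in $\Z_2$-homotopy theory (see \cite{Crabb}). Dividing a mapping space by $B\Z_p$ goes back to Dwyer, Miller, and Wilkerson \cite{DMW}, and it was used for non-realization theorems by Aguad\'e, Broto, and Notbohm \cite{ABN}. Our use of quadratic forms follows Quillen \cite{Quillen}.

In Riemannian geometry, periodicity comes from Wilking's connectedness theorem \cite{Wilking03} and holds over the integers. One calls $H^*(M^n;\Z)$ \emph{$l$-periodic} if multiplication by some $e \in H^l(M;\Z)$ maps $H^i(M;\Z)$ to $H^{i+l}(M;\Z)$ surjectively for $0 \leq i < n-l$ and injectively for $0 < i \leq n-l$. Kennard's four-periodicity theorem \cite[Theorem C]{Kennard13} states that, if $M$ is closed and simply connected and $3l \leq n$, then $H^*(M;\Q)$ is four-periodic in the same sense. This theorem and its refinements \cite{Nienhaus, KMN} have been central to the study of positive curvature with torus symmetry (see \cite{KWW}), but they give period four only rationally. We obtain the following at the prime two.

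\begin{main}\label{thm:D}
Let $M^n$ be a closed, simply connected manifold with $l$-periodic integral cohomology, where $3l \leq n$. If $n \equiv 0, 1, 2$, or $3 \bmod 8$, or if $n \notin \cE$, then $M$ has the $\Z_2$-cohomology ring of
\[\s^n, \quad \C\pp^{\frac n2}, \quad \HH\pp^{\frac n4}, \quad \s^2 \times \HH\pp^{\frac{n-2}4}, \quad \text{or} \quad \s^3 \times \HH\pp^{\frac{n-3}4}.\]
\end{main}

\begin{maincor}\label{cor:E}
Let $M^n$ be a closed, simply connected manifold of positive sectional curvature, with $n$ as in Theorem \ref{thm:D}. Suppose that two closed, connected, totally geodesic submanifolds of codimensions $k_1, k_2 \geq 1$ intersect transversely. If $2k_1 + 2k_2 \leq n$, then the conclusion of Theorem \ref{thm:D} holds.
\end{maincor}

We do not settle Conjecture \ref{con} in all dimensions, and we do not treat odd primes. The cases that remain at the prime two are described in Section \ref{sec:remaining}.

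\bigskip
\section{Consequences of minimality}\label{sec:minimal}
\bigskip

From now on, cohomology has coefficients in $\Z_2$ unless others are shown. In this section, $H$ is a connected unstable algebra over the Steenrod algebra, not necessarily of finite type. We assume the following:
\begin{enumerate}
\item $x \in H^k$ induces periodicity up to degree $c \geq 2k$.
\item $x$ is not a product of two elements of positive degree.
\end{enumerate}
Under (1), a factor of $x$ of positive degree again induces periodicity \cite[Lemma 1.2]{Kennard13}. Hence (2) holds if $H = H^*(X)$ and $k$ is the minimum period. For the same reason, the minimum period divides every period that is at most $c/2$.

The first lemma is from \cite{Kennard13}. We include the proof because we need it for abstract algebras.

\begin{lemma}\label{lem:Kennard}
The element $x$ is not in the image of $\Sq^i$ for any $i > 0$, and $k$ is a power of two.
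\end{lemma}

\begin{proof}
By (2), products of elements of positive degree vanish in degree $k$. Since $x$ divides $\Sq^l x$ for $l \leq k$, the Cartan formula gives
\begin{equation}\label{eq:Cartan}
\Sq^i(xy) = x \Sq^i y \qquad \text{for } 0 < i < k \text{ and } y \in H^{k-i}.
\end{equation}
Suppose $x = \Sq^i y$ with $i > 0$ maximal. By instability and (2), we have $2i < k$, so $y^2 = xy'$ with $y' \in H^{k-2i}$. Then $x^2 = \Sq^{2i}(y^2) = x \Sq^{2i} y'$, and canceling $x$ contradicts the maximality of $i$.

If $k$ is not a power of two, the Adem relations express $x^2 = \Sq^k x$ as a sum of terms of the form \eqref{eq:Cartan}. These vanish by the first part, whereas $x^2 \neq 0$.
\end{proof}

Write $k = 2^a$, and assume for the rest of the section that $c \geq 3k$. Set
\[A = \bigoplus_{0 \leq d < k} H^d \qquad \text{and} \qquad N = \bigoplus_{0 < d < k} H^d.\]
Each $h \in H^i$ with $i \leq c$ is uniquely of the form $x^{\lfloor i/k \rfloor} \bar h$ with $\bar h \in A$. For homogeneous $g, h \in A$ and $0 \leq i < k$, define
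\[g * h = \overline{gh} \qquad \text{and} \qquad S_i h = \overline{\Sq^i h}.\]
Then $(A,*)$ is a commutative, associative algebra graded modulo $k$, and the map $h \mapsto \bar h$ is multiplicative in degrees up to $c$. The subspace $N$ is an ideal by (2), and $S_i A \subseteq N$ for $i > 0$ by Lemma \ref{lem:Kennard}.

\begin{lemma}\label{lem:filtration}
There is a finite chain of graded subspaces
\[A = \cF^0 \supseteq N = \cF^1 \supseteq \cF^2 \supseteq \cdots \supseteq \cF^s = 0\]
such that $N * \cF^r \subseteq \cF^{r+1}$ and $S_i \cF^r \subseteq \cF^{r+1}$ for all $r$ and all $0 < i < k$.
\end{lemma}

\begin{proof}
Let $N^r$ be the $r$-th power of the ideal $N$. Any $k$ integers have a non-empty subsum divisible by $k$, and $N$ vanishes in degree zero, so $N^k = 0$. For $h \in H$ with $\deg(h) + i \leq c$, the Cartan formula gives
\begin{equation}\label{eq:bar}
\overline{\Sq^i h} = S_i \bar h + \sum_{0 < l \leq i} n_l * S_{i-l} \bar h \qquad \text{for some } n_l \in N.
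\end{equation}
Apply this to $h = yg$ with $y \in N$ and $g \in N^{r-1}$. The left-hand side is $\sum_l S_l y * S_{i-l} g$, so induction on $r$ and $i$ shows that $S_i N^r \subseteq N^r$. It then follows from \eqref{eq:bar} that
\[\overline{\Sq^{i_1} \cdots \Sq^{i_p} h} \equiv S_{i_1} \cdots S_{i_p} h \mod N^{r+1}\]
whenever $h \in N^r$, each index is less than $k$, and the indices sum to at most $2k$. Therefore the operators $S_i$ on $N^r/N^{r+1}$ satisfy every relation of degree at most $2k$ that holds among $\Sq^1, \ldots, \Sq^{k-1}$.

These squares generate the finite subalgebra $\cA(a-1)$ of the Steenrod algebra. The May spectral sequence for its cohomology begins with a polynomial algebra on classes $h_{i,j}$, where $i \geq 1$, $j \geq 0$, and $i + j \leq a$ (see \cite[Section 3.2]{Ravenel}). The class $h_{i,j}$ has cohomological degree one and internal degree $2^j(2^i-1) < k$. Hence $\operatorname{Ext}^2_{\cA(a-1)}(\Z_2,\Z_2)$ vanishes in internal degrees above $2k-2$, which means that $\cA(a-1)$ is defined by relations of degree at most $2k-2$.

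It follows that the $S_i$ make each $N^r/N^{r+1}$ a module over $\cA(a-1)$. The augmentation ideal of this algebra is nilpotent. Refining the chain $\{N^r\}$ by the powers of this ideal gives the chain $\{\cF^r\}$.
\end{proof}

\bigskip
\section{Poincar\'e duality}\label{sec:duality}
\bigskip

In this section, we prove the congruence in Theorem \ref{thm:B}.

\begin{proposition}\label{prop:gap}
Let $M^n$ be a closed, connected manifold with minimum period $k$. If $n \geq 2k+m$, and in particular if $n \geq 3k$, then $m \equiv n \bmod k$.
\end{proposition}

\begin{proof}
Let $0 \leq \mu < k$ be the residue of $n$ modulo $k$, and set $H = H^*(M)$. Then $H^\mu \cong H^n$ is spanned by a non-zero element $\sigma$, so $m \geq \mu$. If $n < 3k$, then $n = 2k+\mu$, and the hypothesis gives $m = \mu$.

Assume now that $n \geq 3k$, so that Lemma \ref{lem:filtration} applies. For $g, h \in A$, let $\pair{g}{h}$ be the coefficient of $\sigma$ in $g*h$. By periodicity and Poincar\'e duality, this is a non-degenerate pairing on $A$. Call an operator on $A$ \emph{raising} if it maps $\cF^r$ into $\cF^{r+1}$ for all $r$.

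\medskip
\noindent
{\bf Claim 1}: $\Sq^k(x\sigma) = x^2 \sigma$.
\smallskip

The last non-zero term of the chain $\{\cF^r\}$ is annihilated by $N$. It is therefore orthogonal to $N$, so it is spanned by $\sigma$. Hence $\Sq^i \sigma = 0$ for $0 < i < k$. Also $\Sq^k \sigma = 0$ because $\mu < k$, and the claim follows from the Cartan formula.

\medskip
\noindent
{\bf Claim 2}: For $0 < l < k$, the adjoint $S_l^*$ of $S_l$ is raising.
\smallskip

Fix degrees $0 \leq d, d' < k$ with $d + d' + l \equiv \mu \bmod k$. Multiplication by a power of $x$ identifies $H^{d+d'}$ with the part of $A$ in degree $\mu - l$ modulo $k$. By non-degeneracy, there exists $v \in H^l$ such that $\overline{\Sq^l z} = \pair{v}{\bar z} \sigma$ for all $z \in H^{d+d'}$. Taking $z = gh$ with $g \in H^d$ and $h \in H^{d'}$, we obtain
\[\sum_{0 \leq i \leq l} \pair{S_i g}{S_{l-i} h} = \pair{v}{g*h} = \pair{g}{v*h}.\]
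All degrees in this calculation are less than $3k$. Therefore
\[S_l^* h = v*h + \sum_{0 \leq i < l} S_i^* S_{l-i} h \qquad \text{for all } h \in H^{d'}.\]
Since $v \in N$ and the subspaces $\cF^r$ are graded, the claim follows by induction on $l$.

\medskip
Now suppose $\mu < d' < k$, and set $d = k + \mu - d'$, which is also less than $k$. For $g \in H^d$ and $h \in H^{d'}$, we have $gh = \pair{g}{h}\, x\sigma$. Apply $\Sq^k$ to this equation. Since $\Sq^k$ vanishes on $g$ and on $h$, Claim 1 gives
\[\pair{g}{h} = \sum_{0 < l < k} \pair{S_l g}{S_{k-l} h}.\]
This says that the operator $\sum_{0<l<k} S_l^* S_{k-l}$ is the identity on $H^{d'}$. By Claim 2, it is raising and hence nilpotent. We conclude that $H^{d'} = 0$, so $m = \mu$.
\end{proof}

\bigskip
\section{Vector fields on spheres}\label{sec:vectorfields}
\bigskip

In this section and the next, we use pro-$2$-spaces to avoid assumptions on fundamental groups and Betti numbers. A space is \emph{$2$-finite} if it has finitely many components, each with finitely many non-trivial homotopy groups, all of them finite $2$-groups. A \emph{pro-$2$-space} is a cofiltered system of $2$-finite spaces, and its cohomology is the colimit of the cohomology of its terms. Every space $X$ has a completion $\widehat X$, which is a pro-$2$-space with the same cohomology. For pro-$2$-spaces, the mod $2$ Hurewicz and Whitehead theorems hold, and the Eilenberg--Moore spectral sequence converges with no condition on the fundamental group (see \cite{Morel, DehonGaudens}). We write $\widehat\Z_2$ for the $2$-adic integers.

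We also need two theorems of Adams. Let $L$ be the Hopf line bundle over $\R\pp^r$.
\begin{enumerate}
\item[(J1)] If there is a fiberwise map of degree $\pm d$ between the sphere bundles of two vector bundles over a finite complex, then their difference in the $J$-group is annihilated by a power of $d$ \cite[Theorem 1.1]{AdamsJ1}.
\item[(J2)] The reduced $J$-group of $\R\pp^r$ is a cyclic $2$-group, in which $k(L-1) = 0$ if and only if $r < \rho(k)$ (see \cite{Adams62} and \cite[Section 6]{AdamsJ2}).
\end{enumerate}

Since $\rho(k) = k$ for $k \in \{1,2,4,8\}$, the following completes the proof of Theorem \ref{thm:B}.

\begin{proposition}\label{prop:vf}
If $H^*(X)$ is periodic up to degree $2k+m$ with minimum period $k = 2^a \geq 16$, then $k - m \leq \rho(k)$.
\end{proposition}

We argue by contradiction. Set $j = \rho(k)+1$, and assume that $j \leq k-m$. Since $k \geq 16$, we also have $j \leq k-3$.

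We may take $X$ to be a CW complex. Let $X^{[r]}$ be the $r$-skeleton together with a set of $(r+1)$-cells whose mod $2$ boundaries form a basis for the cellular $r$-boundaries. This subcomplex has the cohomology of $X$ through degree $r$ and none above. Replace $X$ by $X^{[2k+m]}$, and set $Y = X^{[k-1]}$. With $A = \bigoplus_{d<k} H^d(X)$, we then have
\[H^*(X) = A \oplus xA \oplus x^2 A, \qquad H^*(Y) = A, \qquad H^*(X,Y) = xH^*(X).\]
Below, $\Sigma$ denotes unreduced suspension, based at one of the poles.

\medskip
\noindent
{\bf Claim 1}: There exist a fibration $E \to X$ with fiber $F$, a class $U \in H^k(X,E)$ that maps to $x$, and a map $\s^k \to \Sigma F$ on which $U$ is non-zero and which is an isomorphism on mod $2$ homology through degree $3k-2$.

\begin{proof}
As a module over $H = H^*(X)$, the ideal $H^*(X,Y)$ has one generator, in degree $k$, and its relations lie in degrees at least $3k$. For $s \geq 1$, the group $\operatorname{Tor}_s^H(H^*(X,Y),\Z_2)$ therefore lies in internal degrees at least $3k+s-1$, and hence in total degrees at least $3k-1$. Let $\widehat F$ be the fiber of $\widehat Y \to \widehat X$. By the Eilenberg--Moore spectral sequence, the reduced cohomology of $\Sigma \widehat F$ through degree $3k-2$ is one-dimensional and is spanned by the restriction of the generator.

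The Hurewicz and Whitehead theorems now give a $(3k-3)$-connected map from the completion of $\s^{k-1}$ to $\widehat F$. Passing from pro-$2$-spaces to their homotopy limits preserves fiber sequences. It also preserves the connectivity of maps, because the homotopy groups involved are finite. Define $E \to X$ to be the pullback of the fibration $\holim \widehat Y \to \holim \widehat X$, and define $U$ to be the pullback of the generator of $H^k(\widehat X, \widehat Y)$.
\end{proof}

Let $G$ be the $(2k+j)$-th Postnikov section of the $2$-completion of $\Sigma F \wedge \Sigma F$, and set
\[Q = \Map_*(\Sigma F, G).\]
Since $2k + j \leq 3k-3$, Claim 1 identifies $G$ with the same Postnikov section of the completion of $\s^k \wedge \s^k$, and it identifies $Q$ with $\Omega^k G$. Thus $Q$ is $(k-1)$-connected, and its remaining homotopy groups are the completed stable stems $\pi_{k+i}(Q) = \pi_i^s \otimes \widehat\Z_2$ for $0 \leq i \leq j$.

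The construction of $Q$ is functorial in $F$, and interchanging the two smash factors defines an involution of $Q$. Apply the construction to the fibers of $E \to X$, and use the involution to twist by the double cover of $\R\pp^{j-1}$. We obtain a fibration over $X \times \R\pp^{j-1}$ with fiber $Q$. It has a zero section given by the constant map, and a section $\delta$ given by the diagonal $\Sigma F \to \Sigma F \wedge \Sigma F$, which is fixed by the involution.

\medskip
\noindent
{\bf Claim 2}: Over $Y \times \R\pp^{j-1}$, the section $\delta$ is homotopic to the zero section.

\begin{proof}
The obstructions lie in the groups $H^i(Y \times \R\pp^{j-1}; \pi_i(Q))$ with $i \geq k$. The mod $2$ cohomology of this space vanishes in these degrees, because $m + j - 1 < k$. In the stable range, a self-equivalence of a completed sphere acts on homotopy groups through its degree. Hence the fundamental group acts on $\pi_i(Q)$ by units of $\widehat\Z_2$. The filtration of $\pi_i(Q)$ by powers of two is complete, and its quotients are vector spaces over $\Z_2$ with trivial action. All of the obstruction groups therefore vanish.
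\end{proof}

Fix a homotopy as in Claim 2. For each $k$-cell $e$ of $X$ that is not in $Y$, trivialize $E$ over $e$. The section $\delta$ over $e \times \R\pp^{j-1}$, together with the homotopy over the boundary, defines a section $\delta_e$ of a fibration over $\R\pp^{j-1}$ with fiber $\Omega^k Q \simeq \Omega^{2k} G$. Its value at the base point has a degree $\deg(\delta_e) \in \widehat\Z_2$.

\medskip
\noindent
{\bf Claim 3}: For some cell $e$, the degree of $\delta_e$ is odd.

\begin{proof}
The function $e \mapsto \deg(\delta_e)$ is a cocycle that represents the primary difference between $\delta$ and the zero section over $X$. The class $U \otimes U$ defines a fiberwise map $G \to K(\Z_2,2k)$. It induces a fiberwise map
\[Q \to \Map_*(\Sigma F, K(\Z_2,2k)) \simeq K(\Z_2,k),\]
which is reduction modulo two on $\pi_k$. Sections of the target fibration are classified by $H^{2k}(X,E)$, and the primary difference with the zero section is the inverse of the Thom isomorphism $H^k(X) \to H^{2k}(X,E)$. The diagonal corresponds to $U^2 = xU$. Hence our cocycle reduces to a representative of $x$, which is non-zero.
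\end{proof}

We can now finish the proof of Proposition \ref{prop:vf}. With its involution, $\s^k \wedge \s^k$ is the one-point compactification of the sum of $k$ trivial and $k$ sign representations. The base $\R\pp^{j-1}$ has dimension less than $j$, so the Postnikov truncation has no effect on homotopy classes of sections, and we are in the stable range. Thus $\delta_e$ lies in the $2$-completion of the group of stable fiberwise maps, over $\R\pp^{j-1}$, from the trivial $k$-sphere bundle to the fiberwise compactification of $kL$.

This group is finitely generated, so by Claim 3 it contains an element of odd degree. By (J1), an odd multiple of $k(L-1)$ vanishes in the $J$-group of $\R\pp^{j-1}$. By (J2), we have $j - 1 < \rho(k)$, which contradicts the choice of $j$. \qed

\bigskip
\section{Long ranges of periodicity}\label{sec:long}
\bigskip

In this section, we prove Theorem \ref{thm:C}. Write $H^*(B\Z_2) = \Z_2[t]$, and let $V$ denote an elementary abelian $2$-group. We use the following facts about Lannes' functor $T$ and its degree zero part $T^0$ (see \cite{Lannes, Morel, Schwartz}).
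\begin{enumerate}
\item[(T1)] The functor $T$ on unstable modules is exact and commutes with colimits, tensor products, and suspension. It receives a natural map $\epsilon$ from the identity functor. For an unstable algebra $H$, the ring $T^0H$ is Boolean, and its maps to $\Z_2$ correspond to maps of unstable algebras $H \to \Z_2[t]$.
\item[(T2)] The functor $T$ commutes with the doubling functor. In particular, if $k$ is a power of two, then $T\Z_2[t^k] = \Z_2[t^k] \times \Z_2[t^k]$ with $\epsilon$ the diagonal, and every map of unstable algebras $\Z_2[t^k] \to H^*(BV)$ sends $t^k$ to the $k$-th power of a linear form.
\item[(T3)] If $K$ is $2$-finite, then $TH^*(K) \cong H^*(\Map(B\Z_2,K))$, and $\epsilon$ is induced by evaluation at the base point. Every map of unstable algebras $H^*(K) \to H^*(BV)$ is induced by a map $BV \to K$.
\item[(T4)] An element of an unstable algebra is nilpotent if it is killed by every map of unstable algebras to every $H^*(BV)$ (see \cite{HLS}).
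\end{enumerate}

Suppose that Theorem \ref{thm:C} fails for some $k \geq 8$. Then there are connected spaces $X_1, X_2, \ldots$ with minimum period $k$ up to degrees that tend to infinity. By Lemma \ref{lem:Kennard}, we have $k = 2^a$ with $a \geq 3$.

\medskip
\noindent
{\bf Claim 1}: There is a pro-$2$-space $\{K_\alpha\}$ whose cohomology $H$ satisfies the assumptions of Section \ref{sec:minimal} with $c = \infty$.

\begin{proof}
Choose a non-principal ultrafilter on the natural numbers. As $S$ ranges over its members, the completions of the spaces $\coprod_{r \in S} X_r$ form a cofiltered system. Its limit in pro-$2$-spaces has cohomology
\[H^i = \colim_S \prod_{r \in S} H^i(X_r).\]
Then $H^0 = \Z_2$, and the periodicity classes of the $X_r$ define a non-zero $x \in H^k$. Multiplication by $x$ is bijective in each degree, since the same holds for all but finitely many $X_r$. A factorization of $x$ would give one in $H^*(X_r)$ for infinitely many $r$.
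\end{proof}

Let $\{\cF^r\}$ be as in Lemma \ref{lem:filtration}, and set $I^r = \Z_2[x] \cF^r \subseteq H$. These are ideals with $I^1 I^r \subseteq I^{r+1}$, so $I^1$ is nilpotent. For $i > 0$, we have $\Sq^i \cF^r \subseteq I^{r+1}$, using instability when $i \geq k$. The total square satisfies $\Sq x \equiv x + x^2 \bmod I^1$. It follows that each $I^r$ is closed under the Steenrod algebra, that $H/I^1 \cong \Z_2[t^k]$, and that each $I^r/I^{r+1}$ is a direct sum of suspensions of $\Z_2[t^k]$. Let $f$ denote the resulting map of unstable algebras
\[f \colon H \to H/I^1 \cong \Z_2[t^k] \subseteq \Z_2[t].\]

\medskip
\noindent
{\bf Claim 2}: There is a cofiltered system of principal fibrations $B\Z_2 \to E_\alpha \to B_\alpha$ of connected $2$-finite spaces such that $\colim H^*(E_\alpha) \cong H$, with restriction to the fiber given by $f$.

\begin{proof}
For an unstable $H$-module $P$, set $T_f P = TP \otimes_{T^0 H} \Z_2$, using the map $T^0H \to \Z_2$ that corresponds to $f$. This functor is exact because $T^0H$ is Boolean. By (T1) and (T2), the map $\epsilon \colon P \to T_f P$ is an isomorphism when $P$ is a sum of suspensions of $\Z_2[t^k]$. Induction along the finite chain $\{I^r\}$ shows that $\epsilon \colon H \to T_f H$ is an isomorphism.

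By (T3), the map $f$ determines compatible components $E_\alpha$ of the $2$-finite spaces $\Map(B\Z_2,K_\alpha)$, and $\colim H^*(E_\alpha) = T_f H \cong H$. The topological abelian group $B\Z_2$ acts on $E_\alpha$ by translation of the source. Let $B_\alpha$ be the Borel construction. The inclusion of a fiber is the orbit map of a point $\phi \in E_\alpha$, and its composite with evaluation at the base point is $\phi$ itself. Hence restriction to the fiber is $f$.
\end{proof}

Passing to a cofinal subsystem, we may assume that $x$ is represented by compatible classes in all $H^*(E_\alpha)$, that these restrict to $t^k$ on the fibers, and that $\Sq x + x + x^2$ is nilpotent in each $H^*(E_\alpha)$. The fibrations are classified by maps $B_\alpha \to K(\Z_2,2)$. Let $u_0$ be the fundamental class of $K(\Z_2,2)$, and set $u_{i+1} = \Sq^{2^i} u_i$. Then $u_i$ has degree $2^i+1$, and its cohomology suspension is $t^{2^i}$. We use the same names for the images of these classes in $H^*(B_\alpha)$ and in $R = \colim H^*(B_\alpha)$.

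\medskip
\noindent
{\bf Claim 3}: No power of $u_{a-1}$ lies in the ideal $(u_0, \ldots, u_{a-2})$ of $R$.

\begin{proof}
We use Koszul complexes in the derived category of local systems of cochain complexes. On $K(\Z_2,2)$, let $\cP$ be the system of cochains on the fibers of the path fibration. It is an algebra whose fibers have cohomology $\Z_2[t]$. View $u_i$ as a map from a shift of the constant system $\Z_2$ to $\Z_2$, and let $\cC_i$ be its cone. Since $u_i$ vanishes on the path space, the unit of $\cP$ extends to a map $\cC_i \to \cP$. On a fiber, this map sends the two generators to $1$ and $t^{2^i}$. Multiplying these maps gives
\[\cK_r = \cC_0 \otimes \cdots \otimes \cC_{r-1} \to \cP,\]
which identifies the cohomology of a fiber of $\cK_r$ with the span of the $t^i$ for $0 \leq i < 2^r$.

Pull these systems back to $B_\alpha$, where $H^*(B_\alpha;\cP) = H^*(E_\alpha)$, and define the $R$-modules $W_r = \colim H^*(B_\alpha;\cK_r)$. Multiplication by the powers of $x$ maps a direct sum of shifts of $\cK_a$ to $\cP$. Since $x$ restricts to $t^k$, this map is an equivalence on fibers, and hence an equivalence. Therefore $H \cong \Z_2[x] \otimes W_a$. In particular, $W_a^i = 0$ for $i \geq k$, and $W_a^i \cong H^i$ for $i < k$.

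The system $\cK_a$ is the cone of $u_{a-1}$ acting on $\cK_{a-1}$, so there are exact sequences
\[W_a^{i + k/2} \longrightarrow W_{a-1}^i \xrightarrow{\ u_{a-1}\ } W_{a-1}^{i + k/2 + 1}.\]
For $i \geq k/2$, the first group vanishes, so $u_{a-1}$ is injective. For $i = 0$, the group $W_{a-1}^0$ is spanned by the class $1$ and restricts isomorphically to a fiber. On the other hand, $W_a^{k/2}$ restricts to zero on a fiber, because $f(H^{k/2}) = 0$. So the first map is zero in this case too. It follows that $u_{a-1}^s \cdot 1 \neq 0$ in $W_{a-1}$ for all $s$. The classes $u_0, \ldots, u_{a-2}$ annihilate $1 \in W_{a-1}$ by construction, which proves the claim.
\end{proof}

\noindent
{\bf Claim 4}: Some power of $u_{a-1}$ lies in the ideal $(u_0, u_1)$ of $R$.

\begin{proof}
Fix $\alpha$, and let $\psi \colon H^*(B_\alpha) \to H^*(BV)$ be a map of unstable algebras. By (T3), it is induced by a map $BV \to B_\alpha$. The pullback of $E_\alpha$ is $B\Gamma$, where $\Gamma$ is the central extension of $V$ by $\Z_2 = \langle z \rangle$ classified by the quadratic form $q = \psi(u_0)$. Squares in $\Gamma$ are given by $q$, and commutators are given by the associated bilinear form.

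Suppose that $q(v) = 0$ for some $v \neq 0$, and let $\gamma \in \Gamma$ be a lift of $v$. Then $\langle \gamma, z \rangle \cong \Z_2 \times \Z_2$. The cohomology of this subgroup has no nilpotent elements, so the restriction of $x$ to it satisfies $\Sq x = x + x^2$. By (T2), this restriction is $\lambda^k$ for a linear form $\lambda$, and $\lambda(z) = 1$ because $x$ restricts to $t^k$ on the fiber. Hence $x$ is non-zero on exactly one of the subgroups $\langle \gamma \rangle$ and $\langle \gamma z \rangle$. Since $x$ is defined on $B\Gamma$, the elements $\gamma$ and $\gamma z$ are not conjugate. Therefore $\gamma$ is central.

We have shown that every zero of $q$ lies in the radical of its bilinear form. The zeros thus form a subspace, and $q$ descends to an anisotropic form on the quotient. Anisotropic quadratic forms over $\Z_2$ have dimension at most two, so $q$ is $0$, $y^2$, or $y^2 + yw + w^2$ for independent linear forms $y$ and $w$.

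In the first two cases, $\psi(u_i) = 0$ for all $i \geq 1$. In the third case, $\psi(u_i) = y^{2^i} w + y w^{2^i}$ for $i \geq 1$. This polynomial is invariant under $\mathsf{GL}_2(\Z_2)$ and is divisible by $\psi(u_1) = yw(y+w)$. By Dickson's theorem, the ring of invariants is $\Z_2[\psi(u_0),\psi(u_1)]$. Hence there is a polynomial $D$, independent of $\psi$, such that in all three cases
\[\psi\big(u_{a-1} + u_1 D(u_0,u_1)\big) = 0.\]
By (T4), the element $u_{a-1} + u_1 D(u_0,u_1)$ is nilpotent in $H^*(B_\alpha)$, and therefore in $R$.
\end{proof}

Since $a \geq 3$, Claims 3 and 4 contradict each other. This proves Theorem \ref{thm:C}.

\bigskip
\section{The manifold case}\label{sec:manifolds}
\bigskip

Let $\cE$ be the set of all $n$ for which some closed, connected $n$-manifold has minimum period $k \geq 8$ and satisfies $n \geq 2k+m$. By Lemma \ref{lem:Kennard}, Conjecture \ref{con} holds for closed manifolds in all other dimensions.

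\begin{proof}[Proof of Theorem \ref{thm:A}]
Fix $b \geq 3$. By Theorem \ref{thm:C}, only finitely many elements of $\cE$ arise from periods less than $2^b$. Every other $n \in \cE$ arises from a period $2^a \leq n$ with $a \geq b$. By Theorem \ref{thm:B}, it lies in one of at most $2a+2$ residue classes modulo $2^a$. If $2^a \leq r$, these classes contain at most $(4a+4)2^{-a} r$ integers between $1$ and $r$. The upper density of $\cE$ is therefore at most
\[\sum_{a \geq b} (4a+4)\, 2^{-a},\]
which tends to zero as $b \to \infty$. The last statement of the theorem follows because $m < k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $e \in H^l(M;\Z)$ induce periodicity. As in \cite[Section 3]{Kennard13}, the Bockstein sequence and duality show that its mod $2$ reduction has the same surjectivity and injectivity properties. If the reduction is zero, then $M$ is a $\Z_2$-cohomology sphere. Otherwise, it induces periodicity in the sense of Definition \ref{def:periodicity}, and the minimum period $k$ is a power of two that divides $l$.

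Suppose that $k \geq 8$, so that $n \in \cE$. If $e$ has finite order, then the order is even, so $H^{l-1}(M) \neq 0$ and $m = k-1$. If $e$ has infinite order, then $M$ is not a rational sphere, and Kennard's four-periodicity theorem gives $H^{4i}(M;\Q) \neq 0$ whenever $0 \leq 4i \leq n$. Hence $H^{k-4}(M) \neq 0$. In both cases $m \geq k-4$, and Proposition \ref{prop:gap} shows that $k$ divides one of $n+1, \ldots, n+4$. Then $n \equiv 4, 5, 6$, or $7 \bmod 8$, contrary to the hypothesis.

Thus $k \leq 4$. We also have $H^1(M) = 0$, so $k \neq 1$, and $k = 2$ gives the ring of $\C\pp^{n/2}$. Suppose that $k = 4$. By Proposition \ref{prop:gap} and duality, $H^m(M)$ is one-dimensional, and $H^i(M)$ is dual to $H^{m-i}(M)$ for $0 \leq i \leq m$. Hence $m \in \{0,2,3\}$, and $H^i(M) = 0$ for $0 < i < m$. If $m > 0$, the generator of $H^m(M)$ has square zero. This follows from minimality when $m = 2$, and from $H^6(M) \cong H^2(M) = 0$ when $m = 3$. We obtain the remaining three rings.
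\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:E}]
Call the submanifolds $N_1$ and $N_2$, where $k_1 \leq k_2$. By Wilking's connectedness theorem \cite[Theorem 2.1]{Wilking03}, the inclusion $N_i \to M$ is $(n-2k_i+1)$-connected, and $N_1 \cap N_2 \to N_2$ is $(n-k_1-k_2)$-connected. In particular, all of these manifolds are simply connected. Let $e \in H^{k_1}(M;\Z)$ be dual to $N_1$. Its restriction to $N_2$ is dual to $N_1 \cap N_2$.

By \cite[Lemma 2.2]{Wilking03}, the class $e$ induces periodicity in $H^*(N_2;\Z)$, and multiplication by $e$ is bijective on $H^i(M;\Z)$ for $k_1 \leq i \leq n - 2k_1$. For smaller $i$, the map is a cup product in degrees below $2k_1$. For larger $i$, it is Poincar\'e dual to a cap product in degrees below $2k_1$. Both can be computed in $N_2$, since $2k_1 \leq n - 2k_2$. Hence $H^*(M;\Z)$ is $k_1$-periodic with $4k_1 \leq n$, and Theorem \ref{thm:D} applies.
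\end{proof}

\bigskip
\section{The remaining cases}\label{sec:remaining}
\bigskip

A counterexample to Conjecture \ref{con} must have $k - \rho(k) \leq m < k$ and $c < c(k)$. If it is a closed manifold, its dimension lies at most $\rho(k)$ below a multiple of $k$. In the integral setting of Theorem \ref{thm:D}, it lies at most four below. For manifolds with $2k \leq n < 3k$, we have used the hypothesis $n \geq 2k+m$ as it is stated in the conjecture. We do not know whether it follows from $n \geq 2k$.

The exceptional congruences cannot be excluded by primary operations and duality alone. In $H^*(B\mathsf{Sp}(2)) = \Z_2[y_4,x_8]$, we have $\Sq y_4 = y_4 + y_4^2$ and $\Sq x_8 = x_8(1 + y_4 + x_8)$. Hence, for every $q \geq 2$, the quotient $\Z_2[y_4,x_8]/(y_4^2, x_8^{q+1})$ is an unstable Poincar\'e duality algebra of dimension $8q+4$ with minimum period eight. By Theorem \ref{thm:C}, it is not the cohomology of a space when $q$ is large. The first case that would contradict the conjecture is $q = 3$.

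\begin{question}
Is there a closed $28$-manifold with $\Z_2$-cohomology ring $\Z_2[y_4,x_8]/(y_4^2,x_8^4)$? Is the set $\cE$ finite?
\end{question}

\end{document}
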